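\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label={\textnormal{(\roman*)}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\Kn}{K_n^{(d)}}
\newcommand{\Kq}{K_q^{(d)}}

\title{The maximum diameter of simplicial complexes:\\ a short proof without designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

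\begin{document}
\maketitle

\begin{abstract}
Glock, Parczyk, Rathke, and Szab\'o proved that, for fixed $d$ and large $n$, the largest
diameter of a strongly connected $d$-dimensional simplicial complex on $n$ vertices is
$\lfloor\frac1d\binom nd-\frac{d+1}{d}\rfloor$. Their proof uses the existence of hypergraph
designs and iterative absorption. We give a short proof that needs neither. It combines an
explicit absorber, built by induction on the dimension, with the R\"odl nibble in the complete
hypergraph.
\end{abstract}

\section{Introduction}

How far apart can two vertices of a polytope be in its graph? The Polynomial Hirsch Conjecture
predicts a bound that is polynomial in the dimension and the number of facets. To see how much
of this problem is purely combinatorial, Santos~\cite{Santos} studied its analogue for abstract
simplicial complexes.

By a \emph{simplicial $d$-complex} on $[n]$ we mean a down-closed family of subsets of $[n]$
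whose maximal members, the \emph{facets}, all have $d+1$ elements. Its \emph{dual graph} joins
two facets when they share $d$ elements. The complex is \emph{strongly connected} if this graph
is connected, and $H_s(n,d)$ denotes the largest diameter of a connected dual graph arising in
this way.

Santos showed by counting that $H_s(n,d)\le\frac1d\binom nd$. For fixed $d$, Criado and
Santos~\cite{CS} matched the order of magnitude, Criado and Newman~\cite{CN} improved the
constant, and Bohman and Newman~\cite{BN} obtained the asymptotics (see also~\cite{DLR,GK}).
Parczyk, Rathke, and Szab\'o~\cite{PRS} found the exact value for $d=2$. The general case was
then settled by Glock, Parczyk, Rathke, and Szab\'o.

\begin{theorem}[\cite{GPRS}]\label{thm:main}
Let $d\ge2$. If $n$ is sufficiently large in terms of $d$, then
\[H_s(n,d)=\left\lfloor\frac1d\binom nd-\frac{d+1}{d}\right\rfloor.\]
\end{theorem}

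The proof in~\cite{GPRS} reduces the problem to \emph{straight} complexes, whose facets are the
intervals of length $d+1$ in a sequence of vertices. These are subject to a divisibility
condition at every vertex. They are constructed by iterative absorption, using the $F$-design
theorem and the theory of supercomplexes of Glock, K\"uhn, Lo, and Osthus~\cite{GKLO}.

Here we give a new proof of Theorem~\ref{thm:main}. We do not ask for straightness, and then the
only divisibility condition concerns the total number of $d$-sets. This allows a gadget that
exchanges one $d$-set for any other, and once this gadget is available no exact decomposition
theorem is needed. We quote only a nibble theorem, McDiarmid's inequality, and the standard
criterion for independent transversals.

\subsection{Hypergraphs}

Let $d\ge1$. We refer to $d$-sets as \emph{edges} and to finite sets of edges as
\emph{$d$-graphs}. A \emph{$d$-corridor}, or just \emph{corridor}, is a sequence
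$P=(F_1,\dots,F_m)$ of $m\ge2$ distinct $(d+1)$-sets, its \emph{facets}, such that
$|F_i\cap F_j|=d$ if and only if $|i-j|=1$. Its \emph{shadow} $\partial P$ consists of the edges
contained in some facet. The $m-1$ edges $F_i\cap F_{i+1}$ lie in exactly two facets and all other
edges of the shadow lie in one, so
\begin{equation}\label{eq:shadow}
|\partial P|=(d+1)m-(m-1)=dm+1.
\end{equation}
A shortest path between two facets in a dual graph is a corridor. Conversely, a corridor with
$m$ facets generates a complex of diameter $m-1$. Hence \eqref{eq:shadow} gives
$H_s(n,d)\le\lfloor\frac1d(\binom nd-1)\rfloor-1$, which is the upper bound in
Theorem~\ref{thm:main}. It also shows that equality follows from the next statement.

\begin{theorem}\label{thm:corridor}
Let $d\ge2$ and let $n$ be sufficiently large. Then there is a $d$-corridor on $[n]$ whose shadow
misses at most $d-1$ edges of the complete $d$-graph $\Kn$.
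\end{theorem}

A corridor runs \emph{from $a$ to $b$} if the edge $a$ lies in the first facet and no other, and
the edge $b$ lies in the last facet and no other. Once such \emph{ends} $a,b$ are specified, the
other edges of the shadow are called \emph{inner}.

\begin{observation}\label{obs:glue}
Let $a_0,\dots,a_s$ be distinct edges and let $P_i$ be a corridor from $a_{i-1}$ to $a_i$ for
$i\in[s]$. If the sets of inner edges of the $P_i$ are pairwise disjoint and contain no $a_j$,
then the concatenation $P_1\cdots P_s$ is a corridor from $a_0$ to $a_s$.
\end{observation}

\begin{proof}
An edge in two of the shadows is some $a_i$ with $0<i<s$, and it lies only in the last facet of
$P_i$ and the first facet of $P_{i+1}$.
\end{proof}

\subsection{Proof overview and organization of the paper}

Our absorber is a corridor that can be rerouted, keeping its ends, so as to pick up any subset of
a given set of edges, provided the size of the subset is divisible by $d$. By placing absorbers in
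a row and passing the remainder modulo $d$ from each to the next, we obtain a \emph{chain}. A
constant proportion of its edges are \emph{spare}: the chain can cover them but does not need
them.

We do not set an absorber aside at the start. Instead, we cover almost all of $\Kn$ by copies of
one long chain. The spare edges of the copies form a reservoir whose density is bounded below
independently of the length of the chain, while the ends of the copies and the uncovered edges are
as sparse as we like. We can therefore use the reservoir to join everything into a single chain,
and this chain picks up what remains of the reservoir.

Section~\ref{sec:proof} states three key lemmas and deduces Theorem~\ref{thm:corridor}. The
lemmas are proved in Sections~\ref{sec:absorber}, \ref{sec:embed} and~\ref{sec:approx}.

Several ideas are borrowed. The overall scheme is a variant of the absorbing method of R\"odl,
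Ruci\'nski, and Szemer\'edi~\cite{RRS}. Switchers, and their construction by interchanging two
vertices whose links are decomposed into lower-dimensional paths, come
from~\cite[Section~4]{GPRS}. There the links are decomposed by the design theorem, whereas our
switchers supply these decompositions themselves, one dimension lower. Absorbers were built from
exchange gadgets (``transformers'') in~\cite{BKLO}, and by induction on the uniformity
in~\cite{GKLO}. Passing a remainder along a row is the idea behind the robustly matchable
hypergraphs of Delcourt and Postle~\cite{DP}, which are related to Montgomery's
templates~\cite{Mont}.

\subsection{Notation and Probabilistic Tools}

We write $S+v$ for $S\cup\{v\}$. For a $d$-graph $G$, let $V(G)$ be the union of its edges and
$\Delta(G)$ the largest number of edges containing a common $(d-1)$-set. Two $d$-graphs are
\emph{disjoint} if they share no edge. A \emph{$T$-packing} is a family of pairwise disjoint
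copies of the $d$-graph $T$.

We use the nibble of R\"odl~\cite{Rodl} in the following form.

\begin{theorem}[{\cite[Theorem~1.2]{EGJ}}]\label{thm:nibble}
Let $\delta\in(0,1)$, $r\ge2$, $\varepsilon=\delta/(50r^2)$, and let $D$ be sufficiently large.
Let $\cH$ be an $r$-graph with at most $\exp(D^{\varepsilon^2})$ edges, in which each vertex lies
in at most $D$ edges and each pair of vertices in at most $D^{1-\delta}$ edges. Suppose we are
given at most $\exp(D^{\varepsilon^2})$ functions $\omega\colon\cH\to\mathbb R_{\ge0}$, each of
total weight $\omega(\cH)\ge D^{1+\delta}\max\omega$. Then $\cH$ has a matching $M$ with
$\omega(M)=(1\pm D^{-\varepsilon})\,\omega(\cH)/D$ for all of them.
\end{theorem}

\begin{theorem}[McDiarmid~\cite{McD}]\label{thm:mcd}
Let $Y$ be a function of $N$ independent random variables such that changing one of them changes
$Y$ by at most $c$. Then $\mathbb P[|Y-\mathbb EY|\ge\lambda]\le2\exp(-2\lambda^2/(Nc^2))$ for
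all $\lambda>0$.
\end{theorem}

\begin{theorem}[Haxell~\cite{Haxell}]\label{thm:haxell}
Let $D>0$. If the vertices of a graph of maximum degree at most $D$ are partitioned into classes
of size at least $2D$, then some independent set contains a vertex from every class.
\end{theorem}

Any constant in place of $2$ would do, so Alon's earlier version~\cite{Alon}, a direct application
of the Local Lemma, also suffices.

\section{Proof of Theorem~\ref{thm:corridor}}\label{sec:proof}

\subsection{Key Lemmas}

A $d$-graph $A$ is \emph{attached to} a $d$-graph $X$ if every $g\in A$ has a vertex outside
$V(X)$ and $g\cap V(X)$ is contained in an edge of $X$. The vertices in $V(A)\setminus V(X)$ are
the \emph{new} vertices of $A$.

\begin{definition}
Let $a,b$ be distinct edges of a $d$-graph $X$. An \emph{$(X,a,b)$-absorber} is a $d$-graph $A$
attached to $X$ such that, for every $Y\subseteq X\setminus\{a,b\}$ of size divisible by $d$,
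there is a corridor from $a$ to $b$ whose set of inner edges is $A\cup Y$.
\end{definition}

\begin{lemma}[Absorber Lemma]\label{lem:absorber}
An $(X,a,b)$-absorber exists for every $d$-graph $X$ and all distinct $a,b\in X$.
\end{lemma}

These absorbers are abstract, and the second lemma places them in a host graph. Adapting a term
from~\cite{GPRS}, call $R\subseteq\Kn$ \emph{$(k,\beta)$-rich} if for every family $\cS$ of at
most $k$ sets in $\binom{[n]}{d-1}$ there are at least $\beta n$ vertices $v$ with $S+v\in R$ for
all $S\in\cS$.

\begin{lemma}[Embedding Lemma]\label{lem:embed}
For all $d,k\ge2$ and $\beta>0$ there is $\gamma\in(0,1)$ such that the following holds for large
$n$. Let $R,Z\subseteq\Kn$, where $R$ is $(k,\beta)$-rich and $\Delta(Z)\le\gamma n$. Let
$X_1,\dots,X_m\subseteq Z$, with no edge in more than two of them. For $j\in[m]$, let $A_j$ be
attached to $X_j$, with $|A_j|\le k$ and $|V(A_j\cup X_j)|\le k$. Then there are injections
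$\phi_j\colon V(A_j\cup X_j)\to[n]$, fixing $V(X_j)$ pointwise, such that the $\phi_j(A_j)$ are
pairwise disjoint subsets of $R$.
\end{lemma}

The third lemma supplies $R$ and $Z$.

\begin{lemma}[Approximate Decomposition Lemma]\label{lem:approx}
Let $d,k\ge2$ and $\rho,\gamma\in(0,1)$. Let $T$ be a $d$-graph with $|T|\ge2$ in which at least
$\rho|T|$ edges are coloured red and at most $\gamma|T|/4$ edges are coloured blue. For large $n$
there is a $T$-packing in $\Kn$ such that
\begin{enumerate}
\item the red edges of the copies form a $(k,(\rho/4)^k)$-rich $d$-graph $R$;
\item the blue edges of the copies and the uncovered edges form a $d$-graph $Z$ with
$\Delta(Z)\le\gamma n$.
\end{enumerate}
\end{lemma}

\subsection{Chains}

A \emph{port} is a set of $d$ edges, one of which is designated as its \emph{gate}. Let $p,p'$ be
disjoint ports with gates $a,a'$, and let $W$ be a $d$-graph disjoint from both. A \emph{segment
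from $p$ to $p'$ with spare set $W$} is a $(p\cup p'\cup W,a,a')$-absorber.

A \emph{chain} of length $s\ge0$ is a sequence $p_0,A_1,p_1,\dots,A_s,p_s$ of pairwise disjoint
$d$-graphs, where the $p_i$ are ports and $A_i$ is a segment from $p_{i-1}$ to $p_i$ with some
spare set $W_i$. The union of the ports and segments is the \emph{body} of the chain, and the
edges of the $W_i$ are its \emph{spare edges}. A spare edge of one segment is allowed to belong to
another segment.

\begin{observation}\label{obs:chain}
Suppose that $\Kn$ contains a chain of positive length such that every edge outside its body is
spare. Then there is a corridor on $[n]$ whose shadow misses at most $d-1$ edges of $\Kn$.
\end{observation}

\begin{proof}
Let $a_i$ be the gate of $p_i$. Partition the edges outside the body into sets
$W_i'\subseteq W_i$, and put $U_0=p_0\setminus\{a_0\}$. For $i=1,\dots,s$ in turn, split the
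$d-1$ edges of $p_i\setminus\{a_i\}$ into two sets $U_i'$ and $U_i$ so that the size of
\[Y_i=U_{i-1}\cup W_i'\cup U_i'\]
is divisible by $d$. There is a corridor from $a_{i-1}$ to $a_i$ with inner edges $A_i\cup Y_i$.
The sets $A_i\cup Y_i$, the gates, and $U_s$ partition $\Kn$. By Observation~\ref{obs:glue},
concatenating these corridors gives a corridor whose shadow misses only $U_s$.
\end{proof}

\subsection{Deducing the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:corridor}]
Up to isomorphism there are finitely many triples $(X,a,b)$ with $|X|\le3d$. By
Lemma~\ref{lem:absorber}, there is $k=k(d)\ge2d+1$ such that each of them has an absorber $A$ with
$|A|\le k$ and $|V(A\cup X)|\le k$. All segments below are chosen within these bounds. Put
$\rho=1/(2k)$ and $\beta=(\rho/4)^k$, take $\gamma$ from Lemma~\ref{lem:embed}, and let
$t=\lceil8d/\gamma\rceil$.

\medskip\noindent\textbf{Step 1: one chain.}
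Take ports $p_0,\dots,p_t$ and further edges $x_1,\dots,x_t$, with all edges involved pairwise
vertex-disjoint. For each $i\in[t]$ add a segment from $p_{i-1}$ to $p_i$ with spare set
$\{x_i\}$, whose new vertices are used nowhere else. This is a chain. Let $T$ consist of its body
and its spare edges, so that
\[t\le|T|\le(t+1)d+t+tk\le2kt.\]
Colour the $x_i$ red and the edges of $p_0\cup p_t$ blue. There are $t\ge\rho|T|$ red edges and
$2d\le\gamma|T|/4$ blue edges.

\medskip\noindent\textbf{Step 2: packing.}
Lemma~\ref{lem:approx} gives a $T$-packing in $\Kn$, together with $R$ and $Z$. Each copy of $T$
carries a chain, and $R$ is the set of their spare edges. Divide the uncovered edges arbitrarily
into ports and a remainder $W$ with $|W|<d$, and regard each of these ports as a chain of
length~$0$. List the chains of both kinds as $\cL_0,\dots,\cL_m$, where $m\ge1$ because $n$ is
large. Their bodies, together with $R$ and $W$, partition $\Kn$. Their first and last ports are
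contained in $Z$, and so is $W$.

\medskip\noindent\textbf{Step 3: joining.}
For $j\in[m]$, take a segment $A_j$ from the last port of $\cL_{j-1}$ to the first port of
$\cL_j$, with spare set $W$ if $j=1$ and $\emptyset$ otherwise. It is attached to the union
$X_j\subseteq Z$ of these two ports and its spare set. We have $|X_j|\le3d$, and no edge lies in
more than two of the $X_j$. Renaming new vertices preserves the absorber property, so by
Lemma~\ref{lem:embed} we may assume that the $A_j$ are pairwise disjoint subsets of $R$. Then
$\cL_0,A_1,\cL_1,\dots,A_m,\cL_m$ is a single chain. Every edge outside its body lies in
$R\cup W$ and is therefore spare. Observation~\ref{obs:chain} completes the proof.
\end{proof}

\section{Absorber Lemma}\label{sec:absorber}

In this section $d\ge1$, and there is no host graph. \emph{Whenever we add a gadget, its new
vertices are chosen to differ from all vertices used so far.} This convention has the following
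consequence, which we use throughout. Suppose that $A$ is attached to $X$ and that we add $A'$,
attached to a subset of $X\cup A$. Then $A'$ is disjoint from $X\cup A$, and $A\cup A'$ is
attached to $X$. Indeed, each $g\in A'$ has a vertex outside $V(X\cup A)$, its vertices inside
$V(X\cup A)$ lie in one edge $h\in X\cup A$, and $h\cap V(X)$ lies in an edge of $X$.

\begin{lemma}\label{lem:connect}
For any distinct edges $a,b$ and any $m\ge3d$, there is a corridor from $a$ to $b$ with $m$
facets whose set of inner edges is attached to $\{a,b\}$.
\end{lemma}

\begin{proof}
List the vertices of $a$, then $m-d\ge2d$ new vertices, then the vertices of $b$. Any $2d+1$
consecutive entries are distinct. Let $F_1,\dots,F_m$ be the intervals of $d+1$ consecutive
entries. If $F_i$ and $F_j$ share a new vertex, as they do when $|i-j|=1$, then
$|F_i\cap F_j|=d+1-|i-j|$. Otherwise $F_i\cap F_j\subseteq a\cap b$, which has fewer than $d$
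elements. So the $F_i$ form a corridor. Finally, $F_i\cap(a\cup b)$ equals $a$ for $i=1$, equals
$b$ for $i=m$, and is a proper subset of $a$ or of $b$ for all other $i$. This gives the claims
about the ends and the inner edges.
\end{proof}

A \emph{system} $\cP$ is a family of corridors with specified ends and pairwise disjoint shadows,
and $\partial\cP$ is the union of these shadows. Two systems are \emph{parallel} if there is a
bijection between them that preserves the ordered pair of ends.

\begin{definition}\label{def:switcher}
Let $G,H$ be disjoint non-empty $d$-graphs. A \emph{$(G,H)$-switcher} is a pair $(\cP,\cQ)$ of
parallel systems such that
\begin{enumerate}
\item $\partial\cP=C\cup G$ and $\partial\cQ=C\cup H$ for some $d$-graph $C$, the \emph{core},
which is attached to $G\cup H$;
\item no facet occurs in both systems, and every facet has a vertex outside $V(G\cup H)$.
\end{enumerate}
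\end{definition}

\begin{lemma}\label{lem:switcher}
If $G,H$ are disjoint non-empty $d$-graphs with $|G|=|H|$, then there is a $(G,H)$-switcher.
\end{lemma}

\subsection{Motivating sketch for \texorpdfstring{$d=2$}{d=2}}

To exchange the edge $su$ for $sw$, consider two families of vertex-disjoint graph paths:
\[
\cA=\{sh_1h_2,\ h_3h_4h_5\}\cup\{x_ig_iy_i:i\in[5]\},\qquad
\cB=\{g_1g_2g_3g_4g_5\}\cup\{x_ih_iy_i:i\in[5]\}.
\]
They have no common edge, and they cover the same vertices, except that only $\cA$ covers $s$.
Turn each path of $\cA$ into a fan of triangles with centre $u$, and each path of $\cB$ into a fan
with centre $w$. A fan is a corridor from the first edge of its path to the last. Interchanging
$u$ and $w$ preserves these ends, and its only effect on the total shadow is to replace $su$
by~$sw$. The pairs $x_ig_iy_i$, $x_ih_iy_i$ are themselves switchers of dimension one, which
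suggests an induction.

\subsection{Constructing switchers for arbitrary \texorpdfstring{$d$}{d}}

\begin{proof}[Proof of Lemma~\ref{lem:switcher}]
We use induction on $d$.

\medskip\noindent\textbf{Step 1: neighbouring edges.}
Suppose that $G=\{S+u\}$ and $H=\{S+w\}$, where $|S|=d-1$. If $d=1$, the corridors $(xu,uy)$ and
$(xw,wy)$ from $\{x\}$ to $\{y\}$ form a switcher, where $x,y$ are new vertices.

Let $d\ge2$. Take vertex-disjoint $(d-1)$-corridors $B_1,B_2,B_3$ with $2$, $2$ and $4$ facets,
avoiding $u$ and $w$, such that $S\in\partial B_1$. (Intervals in sequences of distinct vertices
will do.) By \eqref{eq:shadow}, the $(d-1)$-graphs
\[G'=\partial B_3\qquad\text{and}\qquad H'=(\partial B_1\cup\partial B_2)\setminus\{S\}\]
both have size $4d-3$. By induction there is a $(G',H')$-switcher $(\cP',\cQ')$, with core $C'$,
say. Put
\[\cA=\cP'\cup\{B_1,B_2\}\qquad\text{and}\qquad\cB=\cQ'\cup\{B_3\}.\]
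Within each of these families the shadows are pairwise disjoint, and
\begin{equation}\label{eq:AB}
\partial\cB=C'\cup G'\cup H',\qquad\partial\cA=\partial\cB\cup\{S\},\qquad S\notin\partial\cB.
\end{equation}
By Definition~\ref{def:switcher}(ii), no facet occurs in both $\cA$ and $\cB$. Hence all facets
occurring in $\cA$ and $\cB$ are distinct $d$-sets. Let $E$ be the $d$-graph that they form.

For a $(d-1)$-corridor $B=(f_1,\dots,f_m)$ and a vertex $v$ outside it, the \emph{cone}
$v*B=(f_1+v,\dots,f_m+v)$ is a $d$-corridor from $f_1$ to $f_m$. Its shadow consists of
$f_1,\dots,f_m$ and the edges $S'+v$ with $S'\in\partial B$. Taking cones member by member, define
\[\cP=(u*\cA)\cup(w*\cB)\qquad\text{and}\qquad\cQ=(w*\cA)\cup(u*\cB).\]
These are systems by the previous paragraph. They are parallel because the ends of a cone do not
depend on its apex, and they share no facet because $\cA$ and $\cB$ share none. By \eqref{eq:AB}
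we have $\partial\cP=C\cup\{S+u\}$ and $\partial\cQ=C\cup\{S+w\}$, where
\[C=E\cup\{S'+u,\ S'+w:S'\in\partial\cB\}.\]
No facet and no edge of $C$ contains both $u$ and $w$, and neither $S+u$ nor $S+w$ lies in $C$.
It follows that $C$ is attached to $G\cup H$ and that every facet has a vertex outside $S+u+w$.

\medskip\noindent\textbf{Step 2: the general case.}
Pair the edges of $G$ with those of $H$. For each pair $(e,f)$ take a corridor from $e$ to $f$ as
in Lemma~\ref{lem:connect}. Its ends and the intersections of its consecutive facets form a
sequence $e=e_0,e_1,\dots,e_m=f$ of distinct edges with $|e_{i-1}\cap e_i|=d-1$. The sequences of
different pairs are disjoint, and the set $I$ of all their intermediate terms is attached to
$G\cup H$.

For all consecutive terms of all these sequences, add an $(\{e_{i-1}\},\{e_i\})$-switcher from
Step~1. Let $\cP$ be the union of their first systems and $\cQ$ the union of their second systems.
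Apart from the cores, the first systems cover each edge of $G\cup I$ exactly once, and the second
systems cover each edge of $I\cup H$ exactly once. Hence $\cP$ and $\cQ$ are parallel systems
satisfying~(i), where $C$ is the union of $I$ and all the cores. Every facet contains a new vertex
of the switcher it comes from, and this vertex occurs in none of the other switchers. This
gives~(ii).
\end{proof}

\subsection{Proof of the Absorber Lemma}

A corridor can gain $|Y|$ edges simply by becoming longer. A switcher then converts this gain into
the set $Y$ itself.

\begin{proof}[Proof of Lemma~\ref{lem:absorber}]
Do the following for every non-empty $Y\subseteq X\setminus\{a,b\}$ of size divisible by $d$.
Choose distinct edges $e,f$ on unused vertices. By Lemma~\ref{lem:connect}, add corridors $P$ and
$Q$ from $e$ to $f$ with $3d$ and $3d+|Y|/d$ facets. Let $I$ and $J$ be their sets of inner edges.
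By \eqref{eq:shadow} we have $|J|=|I|+|Y|$, so we can add a $(J,I\cup Y)$-switcher $(\cP,\cQ)$,
with core $C$, say. Then $\cP_Y=\cP\cup\{P\}$ and $\cQ_Y=\cQ\cup\{Q\}$ are parallel systems with
\begin{equation}\label{eq:gain}
\partial\cP_Y=C\cup I\cup J\cup\{e,f\}\qquad\text{and}\qquad\partial\cQ_Y=\partial\cP_Y\cup Y.
\end{equation}
The $d$-graphs $\partial\cP_Y$ are pairwise disjoint and attached to $X$.

List the corridors of all the systems $\cP_Y$ as $P_1,\dots,P_r$, where $P_i$ runs from $a_i$ to
$b_i$, and put $b_0=a$ and $a_{r+1}=b$. For $0\le i\le r$, add a corridor from $b_i$ to $a_{i+1}$
by Lemma~\ref{lem:connect}. Observation~\ref{obs:glue} joins all of these into one corridor from
$a$ to $b$. Its set $A$ of inner edges is attached to $X$, and the corridor itself deals with
$Y=\emptyset$. For non-empty $Y$, replace each member of $\cP_Y$ by the member of $\cQ_Y$ with the
same ends. Since $Y$ is disjoint from $A\cup\{a,b\}$, Observation~\ref{obs:glue} still applies,
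and by \eqref{eq:gain} the set of inner edges becomes $A\cup Y$.
\end{proof}

\section{Rooted Embeddings}\label{sec:embed}

We choose all embeddings at once, as an independent transversal.

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Add isolated vertices so that each $A_j$ has exactly $k$ new vertices. Let $\Phi_j$ be the set of
maps $\phi$ that fix $V(X_j)$ pointwise, send the new vertices injectively to
$[n]\setminus V(X_j)$, and satisfy $\phi(A_j)\subseteq R$. Every edge of $A_j$ has a new vertex.
If we place the new vertices one at a time, then each of them completes at most $k$ edges, so
richness leaves at least $\beta n-2k\ge\beta n/2$ choices. Thus $|\Phi_j|\ge(\beta/2)^kn^k$.

Fix $e\in\Kn$. We count the pairs $(j,\phi)$ with $\phi\in\Phi_j$ and $e\in\phi(A_j)$. As $A_j$
is attached to $X_j$, the set $S=e\cap V(X_j)$ is a proper subset of $e$ and lies in an edge of
$X_j$. There are at most $2^d$ choices for $S$. Given $S$, at most
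$n^{d-1-|S|}\Delta(Z)\le\gamma n^{d-|S|}$ edges of $Z$ contain it, so there are at most
$2\gamma n^{d-|S|}$ choices for $j$. There are then at most $k\cdot d!$ ways to choose an edge of
$A_j$ and map it onto $e$. This places $d-|S|$ new vertices and leaves at most $n^{k-d+|S|}$
choices for the others. Altogether there are at most $2^{d+1}k\,d!\,\gamma n^k$ pairs.

Form a graph on the disjoint union of the $\Phi_j$ by joining $\phi\in\Phi_j$ to
$\phi'\in\Phi_{j'}$ whenever $j\ne j'$ and $\phi(A_j)\cap\phi'(A_{j'})\ne\emptyset$. Its maximum
degree is at most $2^{d+1}k^2d!\,\gamma n^k$, which is at most $\frac12(\beta/2)^kn^k$ if $\gamma$
is small enough in terms of $d$, $k$ and $\beta$. Theorem~\ref{thm:haxell} gives the required
maps.
\end{proof}

\section{Approximate Decomposition Lemma}\label{sec:approx}

We first record a well-known consequence of the nibble (cf.~\cite{AY}).

\begin{lemma}\label{lem:rodl}
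For every fixed $d$-graph $H$ with $|H|\ge2$, there is an $H$-packing in $\Kn$ whose set $L$ of
uncovered edges satisfies $\Delta(L)=o(n)$.
\end{lemma}

\begin{proof}
Let $h=|V(H)|>d$. Let $\cH$ be the $|H|$-graph whose vertices are the edges of $\Kn$ and whose
edges are the copies of $H$. By symmetry it is regular, of degree $D=\Theta(n^{h-d})$, and any two
of its vertices lie in $O(n^{h-d-1})$ of its edges. For a $(d-1)$-set $S$, let $\omega_S$ assign
to each copy the number of its edges that contain $S$. Then $\omega_S(\cH)=(n-d+1)D$ and
$\max\omega_S\le|H|$. For $\delta=1/h$ we have $D^\delta=o(n)$, so Theorem~\ref{thm:nibble}
applies. The resulting packing covers at least $(1-D^{-\varepsilon})(n-d+1)$ of the $n-d+1$ edges
containing $S$, for every $S$.
\end{proof}

To distribute the colours evenly, we pack large cliques and fill them in at random, a device also
used in~\cite{GKLO}.

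\begin{proof}[Proof of Lemma~\ref{lem:approx}]
By Lemma~\ref{lem:rodl}, we can fix $q>d$ and a $T$-packing in $\Kq$ that leaves a proportion of
at most $\gamma/4$ of the edges uncovered. Colour these uncovered edges blue as well. The
proportion of red edges in $\Kq$ is now at least $\rho/2$, and that of blue edges is at most
$\gamma/2$.

Apply Lemma~\ref{lem:rodl} again to get a $\Kq$-packing in $\Kn$ whose set $L$ of uncovered edges
has $\Delta(L)=o(n)$. Call the vertex sets of its cliques \emph{blocks}. Copy the coloured
$T$-packing of $\Kq$ into each block by a uniformly random bijection, independently for different
blocks. This yields a $T$-packing in $\Kn$ for which $Z$ consists of $L$ and the blue edges. Each
edge outside $L$ is red with probability at least $\rho/2$ and blue with probability at most
$\gamma/2$.

For a $(d-1)$-set $S$, let $b(S)$ be the number of blue edges containing $S$. Then
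$\mathbb E\,b(S)\le\gamma n/2$. For a family $\cS$ of at most $k$ such sets, let $r(\cS)$ be the
number of vertices $v$ for which all the sets $S+v$ with $S\in\cS$ are red edges. Two distinct
members of $\cS$ span at least $d$ vertices, so at most one block contains both. Discard the
vertices of such blocks, the vertices of the members of $\cS$, and all $v$ with $S+v\in L$ for
some $S\in\cS$. Only $o(n)$ vertices are discarded. For each remaining $v$, the edges $S+v$ lie in
distinct blocks and so receive their colours independently. Hence
$\mathbb E\,r(\cS)\ge(1-o(1))(\rho/2)^kn$.

Each of the variables $b(S)$ and $r(\cS)$ depends on the bijections of at most $kn$ blocks, and
changing one bijection changes it by at most $q$. By Theorem~\ref{thm:mcd}, it deviates from its
mean by $n^{2/3}$ or more with probability at most $2\exp(-2n^{1/3}/(kq^2))$. There are
polynomially many such variables, so for some outcome none of them does. For large $n$ this
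outcome satisfies $r(\cS)\ge(\rho/4)^kn$ for all $\cS$, and
$\Delta(Z)\le\gamma n/2+o(n)\le\gamma n$.
\end{proof}

\section{Concluding Remarks}

\paragraph{Straight complexes.}
On the way to Theorem~\ref{thm:main}, the authors of~\cite{GPRS} also characterise the almost
complete $d$-graphs that have an extra-tight Euler tour or trail. Our argument bypasses those
results and does not reprove them. For straight complexes with given ends, every vertex degree in
the shadow is determined modulo $d^2$, so one edge cannot be exchanged for another. This is why
Lemma~\ref{lem:switcher} needs general corridors.

\paragraph{The size of $n$.}
Our absorbers grow quickly with $d$, and so does the least $n$ to which the proof applies. Like
the original proof, it says nothing when $n$ is linear in $d$, which is the range closest to the
Polynomial Hirsch Conjecture.

\end{document}
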